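\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Ga}{\Gamma}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Wild links and isotopic realization]{A factorization for wild links
and the isotopic realization problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Every continuous map $f$ of a compact $1$-manifold $\Theta$ into $S^3$ is the
limit of a sequence of embeddings. It is natural to ask whether the sequence
can be replaced by a path: is there a homotopy $h_t:\Theta\to S^3$,
$0\le t\le1$, such that $h_1=f$ and $h_t$ is injective for $t<1$? This is the
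{\em Isotopic Realization Problem} in $S^3$. It comes from work of Melikhov
\cite{Me1} and Melikhov--Repov\v s \cite{MR} on a question of Shchepin and
Shtan'ko, and it is recorded as open, in exactly this form, in
\cite[Remark 1.5]{Me3}. We will show that the answer is no, even for a map of
a circle with a single double point.

The difficulty is that the embeddings $h_t$ may be wild. A wild link $L$ has
no Alexander polynomial. What it has instead is a power series $\Ga_L$, the
limit of the Alexander polynomials of nearby smooth links divided by those of
their components. One would like to argue that a link close to a suitable $f$
contains many copies of some tangle, so that $\Ga_L$ is divisible by a high
power of a polynomial $\tau$. But $\tau$ has constant term $1$, and as a
statement about power series this says nothing.

Our way out resembles Levine's factorization of the Conway and Alexander
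polynomials \cite{Lev}. Levine cuts a link open into a string link and writes
its polynomial, in the power series ring, as a unit times a determinant whose
size depends only on the cut, however complicated the strings may be. We cut
along neighborhoods of the wild components, and again find an expression whose
size depends only on the cut. Such a bound survives the passage to the limit
and gives a factorization
$$\Ga_L=\tau^n\,(a_1b_1+\cdots+a_rb_r)$$
where the $a_i$ and the $b_i$ are power series in two separate sets of
variables. Among finite sums of this kind $\tau$ is no longer invertible, and
divisibility becomes an obstruction. The polynomial $\tau$ that we use is the
torsion of a string link, which by \cite{KLW} is essentially the unit factor
in Levine's multivariable formula.

\subsection{Statement of results}
A {\em link} is an injective continuous map of an ordered union of oriented
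circles into $S^3$. An {\em isotopy} is a homotopy through links; it need not
be ambient. We call $f:\Theta\to S^3$ {\em realizable} if there is a homotopy
$h_t$ as above.

In Section \ref{sec.T} we construct a string link $T$ with two unknotted
strings. Stacking infinitely many copies of $T$, shrinking to a point, gives a
pair of arcs $T_\infty$ in a ball which meet only at that point. Each of the
two arcs is, by itself, tame and unknotted.

\begin{thm}\label{th.main}
Let $\Theta$ be a closed $1$-manifold. Suppose that $f:\Theta\to S^3$ meets a
ball $B$ in $T_\infty$ and is a smooth embedding outside $B$. Then $f$ is not
realizable.
\end{thm}

Such an $f$ is locally a tame embedding and has exactly one double point. It
can be parametrized to be of class $C^\infty$.

\begin{cor}\label{cor.dense}
If the compact $1$-manifold $\Theta$ has a circle component, then the
non-realizable maps are dense in the space of all maps $\Theta\to S^3$.
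\end{cor}

The closest earlier result is due to Melikhov \cite{Me1}. He found maps of
$1$-manifolds into $3$-space which cannot be reached from an embedding by an
{\em ambient} pseudo-isotopy, and the idea of an infinite stack of string
links is taken from that paper. In the ambient problem all the $h_t$ with
$t<1$ have homeomorphic complements, whereas here the complement may change
at every instant. Our method does not decide the case in which $\Theta$
consists only of arcs whose endpoints are free to move.

\begin{cor}\label{cor.inv}
There is no string link $T'$, tame or wild, such that $TT'$ is isotopic,
with endpoints fixed, to the trivial string link.
\end{cor}

We now describe the factorization. For a link $L=L_1\cup\dots\cup L_m$ with
$m\ge2$, let $H$ be the free abelian group on symbols $\mu_1,\dots,\mu_m$. A
loop $\gamma$ in $S^3-L$ has a {\em class}
$\sum_j\lk(\gamma,L_j)\mu_j\in H$. We put
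$$\lambda_i=\sum_{j\ne i}\lk(L_i,L_j)\mu_j .$$
The series $\Ga_L$, defined in Section \ref{sec.pre}, lies in
$R=\Q[[\mu_1,\dots,\mu_m]]$ and is an isotopy invariant. We embed the group
ring $\Q[H]$ in $R$ by $\alpha\mapsto e^\alpha$, and write $x=e^{\mu_1}$,
$y=e^{\mu_2}$.

A {\em splitting} for $L$ is a decomposition $H\otimes\Q=V_1\oplus V_2$ with
$\mu_i,\lambda_i\in V_i$ for $i=1,2$. Let $R_i\subseteq R$ be the ring of
power series in a basis of $V_i$. The {\em rank} $\rk F$ of $F\in R$ is the
least $r$ such that $F=a_1b_1+\dots+a_rb_r$ with $a_j\in R_1$ and
$b_j\in R_2$. It is $\infty$ if there is no such $r$.

We say that $\tau\in\Q[x^{\pm1},y^{\pm1}]$ is {\em mixed} if it is
irreducible, $\tau(1,1)\ne0$, and $\tau$ is not a monomial times a polynomial
in $x$ alone or in $y$ alone. Let $k_\tau$ be the field of fractions of
$\Q[x^{\pm1},y^{\pm1}]/(\tau)$. A compact smooth $3$-manifold
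$E\subset S^3-L$, possibly empty or disconnected, is {\em admissible} if
$S^3-E$ is connected and the class of every loop in $E$ lies in
$\Z\mu_1\oplus\Z\mu_2$. These classes make $k_\tau$ a local coefficient system
on $E$.

\begin{thm}\label{th.fact}
Let $L$ be a link with a splitting. Suppose that $L_3,\dots,L_m$ are smooth
unknots; $L_1$ and $L_2$ are arbitrary. Let $\tau$ be mixed, let $E$ be
admissible, and let $n=\dim H_2(E;k_\tau)$. Then
$$\Ga_L=\tau^n\,G$$
where $G$ has finite rank. If $\Ga_L\ne0$, then $n<\rk\Ga_L<\infty$.
\end{thm}

Taking $E$ empty and $V_i=\Q\mu_i$ gives:

\begin{cor}
For any $2$-component link with linking number zero, $\Ga_L$ is a finite sum
of products $a(\mu_1)b(\mu_2)$ of power series in one variable.
\end{cor}

\subsection{Outline of proof}
Section \ref{sec.pre} defines $\Ga_L$. In Section \ref{sec.rank} we show that
the rank of a series bounds the power of $\tau$ that can be extracted from it.
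Theorem \ref{th.fact} is proved in Section \ref{sec.fact}, using presentation
matrices of a common shape for all smooth links near $L$. In Section
\ref{sec.T} we construct $T$ and show that its exterior has non-zero
$H_2(\ ;k_\tau)$. Theorem \ref{th.main} follows in Section \ref{sec.main}.
After two auxiliary components are added to $h_t$, its series is non-zero and
independent of $t$, while the exponent $n$ tends to infinity as $t\to1$. In
Section \ref{sec.ex} we compute the factorization for a family of smooth
links.

\section{Preliminaries}\label{sec.pre}
The results of this section are known. Dividing out the contribution of the
components to get invariants of PL isotopy goes back to Rolfsen \cite{Rol}.
The extension to wild links is due to Melikhov \cite{Me2,Me3}, who also
suggested trying such invariants on the realization problem. We include a
proof of the version we need.

\subsection{The reduced potential function}
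A smooth link $L$ with $m\ge2$ components has a Conway potential function
$\Omega_L\in\Z[s_1^{\pm1},\dots,s_m^{\pm1}]$. We use the following standard
properties (see \cite{Har}), where $\Delta$ is the multivariable Alexander
polynomial and $\nabla$ is the Conway polynomial.
\begin{enumerate}
\item[(a)] $\Omega_L$ equals $\Delta_L(s_1^2,\dots,s_m^2)$ up to a sign and a
monomial factor.
\item[(b)] At a crossing of two strands which carry the same variable $s$, we
have $\Omega_{L_+}-\Omega_{L_-}=(s-s^{-1})\Omega_{L_0}$.
\item[(c)] Tying a local knot $J$ in $L_i$ multiplies $\Omega_L$ by
$\nabla_J(s_i-s_i^{-1})$.
\item[(d)] $\nabla_L(s-s^{-1})=(s-s^{-1})\,\Omega_L(s,\dots,s)$.
\end{enumerate}
Substitute $s_i=e^{\mu_i/2}$ and define
\begin{equation}\label{eq.Ga}
\Ga_L=\frac{\Omega_L}{\prod_i\nabla_{L_i}(s_i-s_i^{-1})}\in R .
\end{equation}
The denominator is congruent to $1$ modulo the maximal ideal $I$ of $R$. By
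(c), local knots do not affect $\Ga_L$.

By a {\em $j$-singular link} we mean a smooth immersion whose only
singularities are $j$ transverse double points, each of them a
self-intersection of a component. As usual, an invariant is extended to
singular links by taking the alternating sum over the $2^j$ resolutions.

\begin{lemma}\label{lem.type}
If $L$ is $j$-singular, then $\Ga_L\in I^j$.
\end{lemma}
\begin{proof}
The numerator of \eqref{eq.Ga} has this property, by $j$ applications of (b).
So does each factor of the denominator, by the skein relation for $\nabla$.
The property passes to sums and, by the Leibniz rule for differences, to
products. The geometric series then shows that it passes to the inverse of an
invariant congruent to $1$ modulo $I$.
\end{proof}

\subsection{Extension to wild links}

\begin{lemma}\label{lem.cont}
Let $L$ be any link with $m\ge2$ components and let $q\ge1$. Then $\Ga$ is
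constant modulo $I^q$ on the smooth links sufficiently $C^0$-close to $L$.
\end{lemma}
\begin{proof}
We may work in $\R^3$. Let $U(\e)$ be the convex set of smooth maps at distance
less than $\e$ from $L$. We only use $\e$ so small that these maps keep
different components disjoint. We claim that for $j=q,q-1,\dots,1$ there is
$\e_j>0$ such that $\Ga\equiv0$ modulo $I^q$ on all $j$-singular links in
$U(\e_j)$. For $j=q$ this is Lemma \ref{lem.type}.

Suppose that $\e=\e_{j+1}$ has been found. Consider two $j$-singular links in
$U(\e)$ whose double points occur at the same $j$ pairs of parameters. The
maps in $U(\e)$ which identify these pairs form a convex set. A generic path
in it consists of $j$-singular links, except at finitely many times when the
link is $(j+1)$-singular. So $\Ga$ has the same value modulo $I^q$ at the two
ends.

Choose $\eta>0$, small compared with the parameter circles, so that $L$ maps
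every arc of length $2\eta$ to a set of diameter less than $\e/3$. Since $L$ is
injective, there is $\e_j\le\e$ such that, for any map in $U(\e_j)$, two
parameters with the same image are less than $\eta/j$ apart. Let
$L'\in U(\e_j)$ be $j$-singular. Its double point parameters lie in the
interiors of disjoint arcs of total length less than $2\eta$, each pair lying
in a single arc.

Take a smooth link within $\e/3$ of $L$, and reparametrize it near these arcs
so that each of them is mapped to a very short arc. Replace each short arc,
inside a very small ball, by a singular arc with the prescribed double point
parameters. This gives a $j$-singular link $L''\in U(\e)$, and
$\Ga_{L'}\equiv\Ga_{L''}$ by the preceding argument. The resolutions of $L''$
differ only by local knots, so $\Ga_{L''}=0$. This proves the claim.

Finally, two smooth links in $U(\e_1)$ are joined by a path in $U(\e_1)$ which
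is singular only at finitely many $1$-singular links.
\end{proof}

We can therefore define $\Ga_L$, for an arbitrary link, as the $I$-adic limit
of $\Ga_{L'}$ over smooth links $L'\to L$. By Lemma \ref{lem.cont} each
coefficient of $\Ga_L$ is a locally constant function of $L$. Hence $\Ga_L$
is an isotopy invariant.

\section{The rank of a power series}\label{sec.rank}
Fix a splitting. The coefficients of $F\in R$ form an infinite matrix, with
rows indexed by the monomials of $R_1$ and columns by those of $R_2$, and
$\rk F$ is the rank of this matrix. The following facts are immediate.
\begin{enumerate}
\item[(i)] Rank is subadditive and submultiplicative. The series of finite
rank form the subring $R_1\otimes_\Q R_2$ of $R$.
\item[(ii)] Multiplication by a non-zero element of $R_1$ or of $R_2$ does not
change the rank. Neither does multiplication by $e^\alpha$ for
$\alpha\in H\otimes\Q$. In particular, elements of $\Q[H]$ have finite rank.
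\item[(iii)] An $I$-adic limit of series of rank $\le r$ has rank $\le r$,
because this condition is the vanishing of certain minors.
\end{enumerate}

The next lemma uses generalized Wronskians, in the same way as Roth's lemma
\cite{Roth}.

\begin{lemma}\label{lem.rank}
Let $\tau$ be mixed and let $G\ne0$ have finite rank. Then $\rk(\tau^nG)>n$.
\end{lemma}
\begin{proof}
Let $Q_i$ be the field of fractions of $R_i$, so that $\Q(x)\subseteq Q_1$ and
$\Q(y)\subseteq Q_2$. Since $\tau$ is mixed, $k_\tau$ contains both $\Q(x)$ and
$\Q(y)$. Let $K$ be the quotient of the non-zero ring
$$Q_1\otimes_{\Q(x)}k_\tau\otimes_{\Q(y)}Q_2$$
by a maximal ideal. The field $K$ contains $Q_1$ and $Q_2$, and the induced
ring homomorphism $p:R_1\otimes R_2\to K$ satisfies $p(\tau)=0$.

Write $F=\tau^nG=\sum_{j=1}^ra_jb_j$ with $r=\rk F\ge1$. The $a_j$ are linearly
independent over $\Q$ and the $b_j$ are non-zero. Let $\partial^\alpha$ denote
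the partial derivatives with respect to the variables of $R_1$. If
$|\alpha|<n$, then $\partial^\alpha F$ is a multiple of $\tau$ in the ring
$R_1\otimes R_2$. Applying $p$ we get
\begin{equation}\label{eq.wr}
\sum_j(\partial^\alpha a_j)\,p(b_j)=0\quad\text{in $K$, for }|\alpha|<n .
\end{equation}

Let $W_d\subseteq Q_1^r$ be the $Q_1$-span of the vectors
$(\partial^\alpha a_1,\dots,\partial^\alpha a_r)$ with $|\alpha|\le d$. Suppose
$W_d=W_{d+1}$. Then $W_d$ is closed under differentiation. A derivative of a
vector of its reduced echelon basis lies in $W_d$ and has zero pivot entries,
so it vanishes. Thus $W_d$ has a basis of rational vectors. As it contains
$(a_1,\dots,a_r)$, whose entries are independent over $\Q$, it is all of
$Q_1^r$.

So the $W_d$ increase strictly until they fill $Q_1^r$, and $W_{r-1}=Q_1^r$. If
$n\ge r$, then \eqref{eq.wr} forces $p(b_j)=0$ for all $j$. This is impossible,
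since $p$ is injective on $R_2$.
\end{proof}

\section{The factorization}\label{sec.fact}
In this section $L$, $\tau$, $E$ and $n$ are as in Theorem \ref{th.fact}. We
write $C=L_3\cup\dots\cup L_m$.

\subsection{Cutting the link exterior}
Fix a closed tubular neighborhood $N_C$ of $C$ which misses $E$, $L_1$ and
$L_2$. Choose disjoint open neighborhoods $O_1,O_2$ of $L_1,L_2$ which miss
$E\cup N_C$. A circle is an absolute neighborhood retract. So $L_i$ has a
compact connected smooth $3$-manifold neighborhood $N_i\subset O_i$, with a
retraction $N_i\to L_i$ which is homotopic in $O_i$ to the inclusion.

A $1$-dimensional set does not separate a connected $3$-manifold. We may
therefore drill tunnels in $N_i-L_i$ and assume that $\partial N_i$ is
connected. Put
$$X_0=S^3-\Int(N_1\cup N_2\cup N_C).$$
Each piece removed has connected boundary, so both $X_0$ and $X_0-\Int E$ are
connected.

We say that a smooth link $L'=L_1'\cup L_2'\cup C$ is {\em close} if $L_i'$
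lies in $\Int N_i$ and is homotopic to $L_i$ there, for $i=1,2$. Clearly $L$
is a limit of close links. Linking numbers identify $H_1(S^3-L')$ with $H$,
and the class of a loop in $X_0$ is the same for $L'$ as for $L$.

\begin{lemma}\label{lem.class}
Let $L'$ be close. For $i=1,2$ the class of every loop in $N_i-L_i'$ lies in
$V_i$. Some loop in $\partial N_1$ has non-zero class.
\end{lemma}
\begin{proof}
A loop $\gamma$ in $N_i-L_i'$ is homotopic in $O_i$ to $d$ times $L_i$, for
some integer $d$. The components of $L'$ other than $L_i'$ miss $O_i$. So the
class of $\gamma$ is $\lk(\gamma,L_i')\mu_i+d\lambda_i$, which lies in $V_i$.

Since $N_1$ retracts onto $L_1$, the curve $L_1$ has infinite order in
$H_1(N_1)$. By Alexander duality it links some cycle in $S^3-N_1$. By the
Mayer--Vietoris sequence, $H_1(\partial N_1)\to H_1(S^3-\Int N_1)$ is onto.
\end{proof}

\subsection{A presentation matrix}
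The manifold $X_0$ is homotopy equivalent to the $2$-complex of a finite
presentation of $\pi_1(X_0)$. Join $\partial N_1$ and $\partial N_2$ to the
base point by paths in $X_0$. After adding generators, each with a defining
relator, we may assume that the generators include generating sets of
$\pi_1(\partial N_1)$ and $\pi_1(\partial N_2)$. Suppose that there are now
$c$ generators and $\rho$ relators. Let $P_0$ be the $\rho\times c$ matrix of
Fox derivatives, with entries in $\Z[H]$. It does not depend on $L'$.

\begin{lemma}\label{lem.div}
Every $\rho\times\rho$ minor of $P_0$ is divisible by $\tau^n$ in $\Q[H]$.
\end{lemma}
\begin{proof}
The element $\tau$ is prime in $\Q[H]$. The field of fractions $k$ of
$\Q[H]/(\tau)$ is an extension of $k_\tau$, and since $E$ is admissible we have
$\dim_kH_2(E;k)=n$.

The manifold $X_0-\Int E$ is connected and has boundary components other than
those of $E$. Hence $H_3(X_0,E;k)=0$, and $H_2(E;k)$ injects into
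$H_2(X_0;k)$. The latter is the kernel of $P_0:k^\rho\to k^c$. So $P_0$ has
rank at most $\rho-n$ over $k$. Over the discrete valuation ring
$\Q[H]_{(\tau)}$ we can therefore make $n$ of its rows divisible by $\tau$, using
invertible row operations. The lemma follows.
\end{proof}

Now let $L'$ be close, with exterior $X$. The exterior of $L_i'$ in $N_i$ is
connected and has a boundary component other than $\partial N_i$. So it is
built from a collar of $\partial N_i$ by attaching $1$-handles and
$2$-handles. These extend our presentation to a presentation of $\pi_1(X)$,
which has deficiency one because $\chi(X)=0$. The relators coming from $N_i$
involve only the generators of $\pi_1(\partial N_i)$ and the new generators in
$N_i$. The Fox matrix thus has the form
\begin{equation}\label{eq.mat}
\begin{pmatrix}P_0&0&0\\ P_1&P_1'&0\\ P_2&0&P_2'\end{pmatrix}.
\end{equation}
By Lemma \ref{lem.class} the entries of $P_i$ and $P_i'$ lie in $R_i$, for
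$i=1,2$. We have no control over the sizes of $P_1'$ and $P_2'$, but the first
block column always consists of $c$ columns.

\subsection{Completion of proof of Theorem \ref{th.fact}}
By Lemma \ref{lem.class}, one of the generators of $\pi_1(\partial N_1)$ has a
non-zero class $\alpha\in V_1$. Let $D$ be the determinant obtained by deleting
its column from \eqref{eq.mat}. For a presentation of deficiency one of the
group of a link with at least two components, this determinant is
\begin{equation}\label{eq.D}
D=\pm e^\beta(e^\alpha-1)\,\Delta_{L'}
\end{equation}
for some $\beta\in H$ (see \cite{Tor}).

Expand $D$ by Laplace's rule along the three blocks of rows. In a non-zero
term, all the columns of $P_1'$ go with the second block and all those of
$P_2'$ go with the third. A term is therefore determined by a distribution of
the other $c-1$ columns among the three blocks. So $D$ is a sum of at most
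$3^c$ products
$$\delta\,a\,b,\qquad a\in R_1,\quad b\in R_2,$$
where $\delta$ is a $\rho\times\rho$ minor of $P_0$.

By Lemma \ref{lem.div} the finitely many quotients $\delta/\tau^n$ lie in
$\Q[H]$. Let $r_0$ be an upper bound for their ranks. Then
$\rk(\tau^{-n}D)\le3^cr_0$.

The components of $C$ are unknots, so the denominator of $\Ga_{L'}$ in
\eqref{eq.Ga} is the product of a unit of $R_1$ and a unit of $R_2$. Also
$e^\alpha-1$ is a non-zero element of $R_1$. From (a), (ii) and \eqref{eq.D}
we conclude that
$$\rk(\tau^{-n}\Ga_{L'})\le 3^cr_0 .$$
This bound is independent of $L'$. Since $\tau$ is a unit of $R$, we may let
$L'\to L$. By (iii), $G=\tau^{-n}\Ga_L$ has finite rank. The last assertion of
the theorem follows from (i) and Lemma \ref{lem.rank}. \qed

\section{A singular string link}\label{sec.T}
\subsection{The string link $T$}
Draw the standard $2$-bridge diagram of the trefoil on the boundary of a ball,
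and push the two overpasses into the ball. They form a trivial tangle. Its
exterior $Y$ is a handlebody, and $\pi_1(Y)$ is free on meridians $a,b$ of the
two arcs.

An underpass runs in the boundary sphere from an end of one arc to an end of
the other, crossing beneath each overpass once. Let $D_0$ be a disk
neighborhood of this underpass in the sphere, and let $P=D_0\cap Y$. This is a
disk with two holes. The two free generators of $\pi_1(P)$ can be chosen to
map to
\begin{equation}\label{eq.gen}
(ab)\,a\,(ab)^{-1}\quad\text{and}\quad b .
\end{equation}
These are the two sides of the trefoil relation that is read off along the
underpass.

Double the ball, together with the tangle, along $D_0$. Since $D_0$ contains
one end of each arc, the result is a string link $T$ with two strings. Each
string is the sum of two unknotted arcs and so is unknotted. The exterior of
$T$ is $E_T=Y\cup_PY$, and its boundary is a connected surface of genus two.

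\begin{lemma}\label{lem.T}
For any ordering and orientation of the strings of $T$ there is a mixed $\tau$
with $H_2(E_T;k_\tau)\ne0$.
\end{lemma}
\begin{proof}
Interchanging or inverting $x$ and $y$ takes mixed polynomials to mixed
polynomials. So we may assume that $a\mapsto x$ and $b\mapsto y$. Put
$$\tau=1-x+xy ,$$
which is mixed. All homology below has coefficients in $k_\tau$.

The map $H_1(P,\ast)\to H_1(Y,\ast)$ is a map between $2$-dimensional spaces,
given by the Fox matrix of the words \eqref{eq.gen}. Its determinant is the
image of
$$\frac{\partial}{\partial a}(abab^{-1}a^{-1})=1+ab-abab^{-1}a^{-1},$$
namely $1+xy-x=0$. So the map has a kernel, and $H_2(Y,P)\ne0$.

The folding map retracts $E_T$ onto $Y$ and preserves the coefficient system.
Hence $H_2(E_T)\to H_2(E_T,Y)\cong H_2(Y,P)$ is onto.
\end{proof}

Being a double, $T$ is concordant to the trivial string link. All its Milnor
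invariants therefore vanish, and it is only the unit in Levine's factorization
that detects it.

\subsection{The infinite stack}
In the ball $B=D^2\times[-1,1]$, with coordinates $(w,z)$, consider the cone
$|w|\le z/2$. For $i\ge1$ place a copy $T_i$ of $T$ in the part
$2^{-i}\le z\le2^{1-i}$ of the cone, so that $T_{i+1}=\frac12T_i$ and the
strings of consecutive copies join smoothly. Both strings converge to the
origin. Continue them beyond the origin by two distinct straight segments
ending on $D^2\times\{-1\}$. The resulting pair of arcs is $T_\infty$.

Fix one of the two arcs. In each piece of the cone it is unknotted, so it can
be straightened by a homeomorphism of that piece which fixes the boundary.
These homeomorphisms fit together, since the pieces shrink to a point. Thus
each arc is tame and unknotted.

Each half of an arc has a smooth parametrization $\gamma(u)$ with
$\gamma(u+1)=\frac12\gamma(u)$. Using $\pm1/u$ as the parameter near the origin
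gives a $C^\infty$ parametrization of $T_\infty$, all of whose derivatives
vanish at the double point.

Let $E_i$ be the exterior of $T_i$, pushed slightly into the interior of its
piece of the cone. The $E_i$ are disjoint copies of $E_T$ in $B-T_\infty$.
Each has connected boundary, so the complement of $E_1\cup\dots\cup E_n$ is
connected.

\section{Proof of Theorem \ref{th.main}}\label{sec.main}
\subsection{Two circles}

\begin{prop}\label{prop.two}
Let $f=f_1\sqcup f_2$ be a map of two circles into $S^3$ which is a smooth
embedding outside finitely many disjoint balls. Suppose that it meets one of
these balls, $B$, in $T_\infty$, with one arc coming from each circle. Then
$f$ is not realizable.
\end{prop}
\begin{proof}
Choose small meridians $C_1$ of $f_1$ and $C_2$ of $f_2$ outside the balls.
Push a finger out of $C_1$, avoiding the balls and the image of $f$, and clasp
it with $C_2$. We obtain a smooth link $C=C_1\cup C_2$ with unknotted
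components such that
$$\lk(C_i,f_j)=\delta_{ij},\qquad \lk(C_1,C_2)=1 .$$

Suppose that $h_t$ realizes $f$. There is $t_0<1$ such that $h_t$ misses $C$
for $t_0\le t\le1$. Then $L(t)=h_t\cup C$, $t_0\le t<1$, is an isotopy of
$4$-component links. So $\Ga=\Ga_{L(t)}$ is independent of $t$, and so is the
linking number $\ell$ of the two components of $h_t$. We have
$$\lambda_1=\ell\mu_2+\mu_3,\qquad\lambda_2=\ell\mu_1+\mu_4 .$$
Hence $V_i=\Q\mu_i\oplus\Q\lambda_i$ defines a splitting for all the $L(t)$.

We claim that $\Ga\ne0$. For a smooth $m$-component link, $\nabla$ is divisible
by $z^{m-1}$. The coefficient of $z^{m-1}$ is, up to sign, the sum over all
spanning trees on the set of components of the product of the linking numbers
along the edges (\cite{Hos}; this is also the lowest case of the formula in
\cite{Lev}). For a smooth link near $L(t)$, the only linking numbers that can
be non-zero form a $4$-cycle with weights $\ell,1,1,1$, so the sum is
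$3\ell+1$. By (d), setting every $\mu_i$ equal to $\mu$ in $\Ga$ gives a series
in which the coefficient of $\mu^2$ is $\pm(3\ell+1)$. This is non-zero for
every integer $\ell$.

By Theorem \ref{th.fact}, applied to $L(t_0)$ with $E$ empty, $r=\rk\Ga$ is
finite. Now put $E=E_1\cup\dots\cup E_r$. This compact set misses the image of
$f$. So there is $t_1\in[t_0,1)$ such that $h_t$ misses $E$ for
$t_1\le t\le1$. A loop in $E$ then has the same linking numbers with the
components of $h_{t_1}$ as with $f_1$ and $f_2$. It does not link $C_1$ or
$C_2$, because it lies in $B$.

Thus $E$ is admissible for $L(t_1)$, and all the $E_i$ carry the coefficient
system of Lemma \ref{lem.T} for one and the same $\tau$. It follows that
$\dim H_2(E;k_\tau)\ge r$. Theorem \ref{th.fact}, applied to $L(t_1)$, gives
$r<\rk\Ga$, a contradiction.
\end{proof}

\subsection{Completion of proof}
The restriction of a realizable map to a union of components of $\Theta$ is
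realizable. So if the two arcs of $T_\infty$ lie on different circles, Theorem
\ref{th.main} follows from Proposition \ref{prop.two}. Otherwise we may assume
that $\Theta=S^1$.

The double point then divides $f$ into two loops. Choose a smooth disk in
$S^3-B$ which meets each loop transversely in a single point, for instance two
meridian disks joined by a band. Its boundary $A$ is an unknot, so the double
cover of $S^3$ branched along $A$ is again $S^3$.

Since $\lk(f,A)$ is even, $f$ has two lifts $f_1,f_2$. The ball $B$ lifts to
two disjoint balls, and $f_1\sqcup f_2$ meets each of them in $T_\infty$. Each
of the two loops has odd linking number with $A$. Hence the two arcs in a
lifted ball belong to different lifts, and Proposition \ref{prop.two} shows
that $f_1\sqcup f_2$ is not realizable.

On the other hand, suppose that $h_t$ realizes $f$. For $t$ near $1$ it misses
$A$, and so it lifts to a homotopy of maps of two circles which ends at
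$f_1\sqcup f_2$. For $t<1$ these maps are injective, because $h_t$ is injective
and the two lifts of any point are distinct. This contradiction proves Theorem
\ref{th.main}. \qed

\subsection{Proof of Corollaries \ref{cor.dense} and \ref{cor.inv}}
Any map $\Theta\to S^3$ can be approximated by a smooth embedding. Replace a
short arc of a circle component, inside a small ball, by an arc which passes
twice through a still smaller ball, meets it in $T_\infty$, and is otherwise
smoothly embedded. By Theorem \ref{th.main} the restriction of the new map to
that circle is not realizable. This proves Corollary \ref{cor.dense}.

If $TT'$ were isotopic to the trivial string link, then so would be
$T^n(T')^n$ for every $n$. Close these string links in a fixed way, and add a
fixed link $C$ as in the proof of Proposition \ref{prop.two}, outside the
cylinder which contains them. The resulting links are all isotopic, and as
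before they have a common splitting and a common series $\Ga\ne0$. The $n$-th
link contains $n$ copies of $T$. So Lemma \ref{lem.T} and Theorem
\ref{th.fact} give $n<\rk\Ga<\infty$ for every $n$, which is absurd. \qed

\section{Example}\label{sec.ex}
Here is a case in which both sides of Theorem \ref{th.fact} can be written
down. Take the Whitehead link, and a disk which meets each component once,
positively. Tie the two strands through the disk, as an untwisted parallel
pair, into $n$ successive trefoils, and call the resulting link $L^n$. Its
linking number is zero, so $V_i=\Q\mu_i$ is a splitting.

Put $d(t)=t-1+t^{-1}$. The satellite formula for the Alexander polynomial gives
$$\Ga_{L^n}=\pm\,d(xy)^n\cdot\frac{x^{1/2}-x^{-1/2}}{d(x)^n}\cdot
\frac{y^{1/2}-y^{-1/2}}{d(y)^n}.$$
The polynomial $\tau=d(xy)$ is mixed. The complement of $L^n$ contains $n$
disjoint trefoil exteriors, each with $1$-dimensional $H_2(\ ;k_\tau)$. If $E$
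is their union, the displayed formula is the factorization of Theorem
\ref{th.fact}, with $G$ of rank one. The polynomial $d(t)^n$ has $2n+1$
non-zero coefficients, so $\rk\Ga_{L^n}=2n+1$, in agreement with the bound
$n<\rk\Ga_{L^n}$.

\end{document}
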